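# Hyperelliptic curves on cominuscule varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper lists, in every degree, the irreducible components of the scheme of morphisms from a hyperelliptic curve to a cominuscule homogeneous variety.

We work over $\mathbb C$. Let $X=G/P$ be cominuscule: a Grassmannian, a spinor variety, a Lagrangian Grassmannian, a quadric, the Cayley plane or the Freudenthal variety. Let $N$ be its dimension and $c$ its index. Let $C$ be a smooth projective curve of genus $g\ge1$, with a double cover $\pi:C\to\mathbb P^1$ and its involution $\iota$. This includes all curves of genus 1 or 2. Every component of the scheme $\mathrm{Hom}_d(C,X)$ of morphisms of degree $d$ has dimension at least
$$e=cd-(g-1)N .$$

The $G$-orbits in $X\times X$ are indexed by a *distance* $j\in\{0,\dots,r\}$. Two points at distance $j$ lie on a unique translate of a certain homogeneous subvariety $X_j$, and these translates are parametrized by a flag variety $Y_j$. On $Y_j$ there are an ample class $\lambda_j$ and a homogeneous vector bundle $E_j$ of rank $q_j$, with $q_r=0$ (see Section 1). For $j<r$, let $m_j(\varepsilon)$ be the largest degree of a line bundle summand of $E_j$ on a general rational curve of class $\varepsilon$. The appendix gives these integers in closed form.

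Let $f:C\to X$ be a morphism, and let $j$ be the distance between $f(x)$ and $f(\iota x)$ for general $x$. The translate of $X_j$ through these two points defines a morphism $h_f:\mathbb P^1\to Y_j$, of some class $\varepsilon$. We call $(j,\varepsilon)$ the *type* of $f$. We write $Z(j,\varepsilon)\subset\mathrm{Hom}_d(C,X)$ for the locus of morphisms of this type, and we put
$$t=d-\lambda_j\cdot\varepsilon-j(g+1).$$

**Theorem 0.1.** *(i) The locus $Z(j,\varepsilon)$ is nonempty if and only if $\varepsilon$ is effective and $t\ge0$, with $t=0$ when $j=0$. It is then irreducible, of dimension*
$$e+gq_j-c_1(E_j)\cdot\varepsilon-(c-c_j)t,\tag{1}$$
*where $c_j$ is the index of $X_j$.*

*(ii) The irreducible components of $\mathrm{Hom}_d(C,X)$ are the closures of the nonempty $Z(j,\varepsilon)$ satisfying one of the following conditions:*

- *(a) $j=r$, and $t=0$ unless $Y_r$ is a point;*
- *(b) $j<r$, $t=0$ and $m_j(\varepsilon)\le g$;*
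- *(c) $X$ is a Lagrangian Grassmannian, $0<j<r$, $t>0$ and $m_j(\varepsilon)+t\le g$.*

*(iii) The scheme is generically smooth along the components (a) and (b), and generically nonreduced along the components (c).*

Case (a) gives one component, of dimension $e$, when $d\ge r(g+1)$, and none otherwise. Section 4 spells out the list for Grassmannians and spinor varieties.

To prove (i), we write $f$ in an affine chart of $X$ and keep its anti-invariant part. This is a rational function on $\mathbb P^1$, and it determines $f$ up to a constant and $d$ signs. Its inverse, in the sense of Jordan algebras, is a meromorphic section of a positive vector bundle, and such sections are easy to parametrize. To prove (ii), we construct two deformations, one raising $\varepsilon$ and one raising $j$. We then show that a stratum to which neither applies is dense in a component.

**Remark 0.2.** (i) In genus 0 the scheme of morphisms to a flag variety is irreducible in each class, by Thomsen [Th], Kim–Pandharipande [KP] and Perrin [Pe1]. In genus 1, Bruguières [Br] studied Grassmannians and Ballico [Ba] quadrics. Perrin [Pe2] proved irreducibility for the spinor variety of $SO(2n)$ when $d\ge n-1$. Pasquier and Perrin [PP] removed this hypothesis, and treated all cominuscule and most adjoint varieties above explicit degree bounds.

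(ii) In higher genus, the irreducibility theorems of Popa–Roth [PR], Holla [Ho] and Cheong–Choe–Hitching [CCH] apply to every curve, but concern large degrees. Theorem 0.1 has no degree hypothesis and describes the scheme also when it is reducible or has excess dimension. It does not cover non-hyperelliptic curves or the other flag varieties.

(iii) The varieties $X_j$ and $Y_j$ come from the quantum-to-classical principle of Buch–Kresch–Tamvakis [BKT] and Chaput–Manivel–Perrin [CMP]. Comparing a bundle with its hyperelliptic conjugate is a classical device, see Desale–Ramanan [DR]. So is the description of maps by their principal parts, see [BHMM] and [CCH]. The vector bundle $Y_j^\circ$ of §1.3 is an instance of the construction of [Pe1].

## 1. Pairs of points

### 1.1. The varieties $X_j$ and $Y_j$

Take $G$ simple and simply connected. The parabolic $P$ is attached to a simple root $\gamma_1$ with coefficient 1 in the highest root $\theta$. Let $\omega$ be the corresponding fundamental weight. We normalize the invariant form so that long roots have square length 2. We identify characters of parabolic subgroups with divisor classes, a tangent direction $\mathfrak g_{-\gamma}$ having class $\gamma$.

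The weight $\omega$ defines a grading $\mathfrak g=V\oplus\mathfrak l\oplus\mathfrak n$ in degrees $-1,0,1$. Here $\mathfrak l$ is the Lie algebra of the Levi subgroup $L$ of $P$. We identify $V$ with the open cell centred at the base point $o$. The opposite parabolic $P^-=V\rtimes L$ acts on it by affine maps.

Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's sequence: $\gamma_{i+1}$ is the lowest root of $\mathfrak n$ strongly orthogonal to the preceding ones. These roots are long. Put $w_j=s_{\gamma_1}\cdots s_{\gamma_j}$ and
$$\lambda_j=\omega+w_j\omega=2\omega-\gamma_1-\dots-\gamma_j .$$
This weight is dominant (see the appendix). It defines a grading $\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ and a parabolic $P_j$ with Levi subgroup $L_j$. We set
$$Y_j=G/P_j,\qquad X_j=P_j\cdot o,\qquad E_j=G\times^{P_j}(\mathfrak g/\mathfrak g_{\ge-1}).$$
The dual $E_j^*$ is the subbundle $G\times^{P_j}\mathfrak g_2$ of the trivial bundle with fibre $\mathfrak g$. For $y\in Y_j$, let $X_y$ be the corresponding translate of $X_j$. Note that $Y_0=X$ and $E_0=T_X$.

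The grading splits $V$ into pieces of degrees $0,-1,-2$, whose dimensions we call $n_j,p_j,q_j$. The piece of degree 0 is $J_j=V\cap X_j$. We use the following standard facts, for which we refer to [Lo], [RRS] and [CMP]. The integer $a$ is listed in the appendix.

**Fact 1.1.** *(i) The $G$-orbits in $X\times X$ are those of the pairs $(o,w_jo)$, and the distance $j$ is lower semicontinuous. The $L$-orbits in $V$ are indexed by a rank, and the distance between $u,v\in V$ is $\mathrm{rk}(u-v)$. A sum of root vectors $x_{-\gamma_1}+\dots+x_{-\gamma_j}$ has rank $j$.*

*(ii) For $j\ge1$, the variety $X_j$ is cominuscule under a simple factor of $L_j$. Its distance function is induced by that of $X$ and has maximum $j$. We have*
$$n_j=j+a\tbinom j2,\qquad c_j=2+a(j-1).$$
*The elements of rank one of $J_j$ form an irreducible cone of dimension $c_j-1$. The weights of $J_j$ have sum $-\frac{c_j}2(2\omega-\lambda_j)$.*

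*(iii) The variety $X_j$ is of tube type. There is an $(L\cap P_j)$-semi-invariant form $\det$ of degree $j$ on $J_j$, vanishing exactly in rank $<j$. Its divisor on $X_j$ is a difference $D_0-D_\infty$ of prime divisors. The complement of $D_\infty$ is $J_j$. The complement of $D_0$ is the opposite open cell, and it is $(L\cap P_j)$-equivariantly isomorphic to $J_j^*$.*

For $x\in X$, let $\mathfrak n_x=T_x^*X\subset\mathfrak g$ be the nilradical of its stabilizer. For $j<r$, let $Y_j'=G/(P_j\cap P_{j+1})\subset Y_j\times Y_{j+1}$.

**Lemma 1.2.** *Two points $x,x'$ at distance $j$ lie on $X_y$ for a unique $y\in Y_j$, which depends algebraically on them. The fibre of $E_j^*$ at $y$ is $\mathfrak n_x\cap\mathfrak n_{x'}$. If $x,x'\in X_{y'}$ with $y'\in Y_{j+1}$, then $(y,y')\in Y_j'$.*

*Proof.* The stabilizer of $(o,w_jo)$ is connected and its roots are nonnegative on $\omega$ and $w_j\omega$, so it lies in $P_j$. Moreover $P_j$ is transitive on the pairs of points of $X_j$ at distance $j$. This gives the first assertion. A root belongs to $\mathfrak n\cap w_j\mathfrak n$ exactly when it has degree 2 for $\lambda_j$, which gives the second. The third holds because $P_{j+1}$ is transitive on the pairs of points of $X_{j+1}$ at distance $j$. □

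We shall need the identities
$$jc_j=2n_j,\qquad jc=2n_j+p_j,\qquad \dim Y_j=2p_j+q_j,\qquad c_1(Y_j)+c_1(E_j)=c\lambda_j.\tag{2}$$
The first is in Fact 1.1. For the second, pair the sum $c\omega$ of the roots of $\mathfrak n$ with $2\omega-\lambda_j$. For the third, note that $w_j$ exchanges $\mathfrak g_1\cap\mathfrak n$ and $\mathfrak g_1\cap\mathfrak l$. For the last, the map $\lambda\mapsto\sum_{\gamma>0}(\gamma,\lambda)\gamma$ commutes with the Weyl group, so it is a scalar. Evaluating at $\omega$ shows that the scalar is $c$, and we then evaluate at $\lambda_j$.

### 1.2. Rational curves on $Y_j$

For a flag variety $Y$ and an effective class $\varepsilon$, the scheme $\mathrm{Hom}_\varepsilon(\mathbb P^1,Y)$ is nonempty, smooth and irreducible [Th, KP, Pe1]. Its dimension is
$$\delta(Y,\varepsilon)=c_1(Y)\cdot\varepsilon+\dim Y .$$
For $Y=Y_j$, let $\tilde\varepsilon$ be the Peterson lift of $\varepsilon$ [Wo]. We take it to be the unique element of the coroot lattice which has class $\varepsilon$ and takes only the values 0 and 1 on the positive roots of $L_j$.

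**Lemma 1.3.** *Let $j<r$, and let $h\in\mathrm{Hom}_\varepsilon(\mathbb P^1,Y_j)$ be general.*

*(i) We have $h^*E_j=\bigoplus_\gamma\mathcal O(\langle\gamma,\tilde\varepsilon\rangle)$, where $\gamma$ runs over the roots of $\mathfrak g_2$. The largest degree is $m=m_j(\varepsilon)=\langle\theta,\tilde\varepsilon\rangle$.*

*(ii) The map $h$ has a lift $(h,h')$ to $Y_j'$ such that the class $\varepsilon'$ of $h'$ satisfies $\lambda_{j+1}\cdot\varepsilon'=\lambda_j\cdot\varepsilon-m$. The lifts with this class form a family of dimension*
$$\delta(Y_{j+1},\varepsilon')-\delta(Y_j,\varepsilon)+(aj+1)m+2aj+1.$$

*Proof.* Consider the bundles on $\mathbb P^1$ associated with the $P_j$-bundle defined by $h$. The maps $H^0(\mathfrak g/\mathfrak p_j)\to H^1(\mathfrak p_j)\to H^1(\mathfrak l_j)$ are surjective. Hence the $L_j$-bundle of a general $h$ is the generic one of its topological type, and $H^1(\mathfrak l_j)=0$. By Grothendieck's theorem it is induced by a cocharacter. The vanishing forces this cocharacter to be $\tilde\varepsilon$, up to the Weyl group of $L_j$. As $\mathfrak g_2$ is an irreducible $L_j$-module with highest weight $\theta$, we get (i).

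Since $\lambda_{j+1}=\lambda_j-\gamma_{j+1}$, the fibre of $Y_j'\to Y_j$ is the orbit of the line $\mathfrak g_{-\gamma_{j+1}}$, that is, the closed orbit in $\mathbb P(\mathfrak g_{-2})$. The tautological line subbundle of $E_j$ on $Y_j'$ has class $\gamma_{j+1}=\lambda_j-\lambda_{j+1}$. The summand of $h^*E_j$ attached to the extremal weight $\theta$ therefore defines the required lift.

The normal bundle of any lift is a quotient of the bundle $\mathfrak l_j$, so it has no $H^1$. The family of lifts thus has dimension $\delta(Y_j',(\varepsilon,\varepsilon'))-\delta(Y_j,\varepsilon)$.

It remains to compare $Y_j'$ with $Y_{j+1}$. The relative tangent bundle corresponds to the roots $\beta$ of $L_{j+1}$ with $(\beta,\gamma_{j+1})>0$. Apart from $\gamma_{j+1}$, they come in pairs $\{\beta,\gamma_{j+1}-\beta\}$, each with exactly one member in $\mathfrak n$. There are $n_{j+1}-n_j-1=aj$ pairs. So this bundle has rank $2aj+1$ and first Chern class $(aj+1)\gamma_{j+1}$. □

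### 1.3. The affine chart

The complement $D$ of $V$ in $X$ is a prime divisor of class $\omega$. Let $D^\circ$ be its open $P^-$-orbit.

**Lemma 1.4.** *A meromorphic arc in $V$ meets $D$ transversally at a point of $D^\circ$ if and only if it has a simple pole with residue of rank one.*

*Proof.* The closure $\ell$ of $\mathfrak g_{-\gamma_1}$ is a line meeting $D$ transversally at a point $\infty\in D^\circ$. The action map $P^-\times\ell\to X$ is smooth along $P^-\times\{\infty\}$, which is the preimage of $D$. The arcs in question are therefore those of the form $u+l\cdot x_{-\gamma_1}/\tau$. Here $u$ and $l$ are regular arcs in $V$ and $L$, and $\tau$ is a uniformizer. □

Let $j\ge1$. The $y\in Y_j$ with $o\in X_y$ form the flag variety $F_j=L/(L\cap P_j)$. Since $\gamma_1$ is a root of $L_j$, the inclusion $F_j\subset Y_j$ identifies the Picard groups and the effective curve classes. The spaces $X_y\cap V$ form a subbundle $J\subset V\times F_j$. By Fact 1.1 we have $c_1(J)=-(n_j/j)\lambda_j$, so $\det$ is a map of degree $j$ from $J$ to $\mathcal O(-\lambda_j)$.

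The open set $Y_j^\circ$ of those $y$ for which $X_y$ meets $V$ is
$$Y_j^\circ=P^-/\bigl(J_j\rtimes(L\cap P_j)\bigr).$$
It is the total space of the vector bundle $V/J$ on $F_j$. Its complement has codimension at least 2, since the restriction of Picard groups is injective. As $V$ is abelian, $J_j$ acts trivially on $\mathfrak g/\mathfrak g_{\ge-1}$. Hence, over $Y_j^\circ$, both $E_j$ and the fibration $Y_j'$ are pulled back from $F_j$.

## 2. The strata

If $j=0$, then $f=h_f\circ\pi$. So $Z(0,\varepsilon)$ is empty unless $t=0$, in which case it is parametrized by $\mathrm{Hom}_\varepsilon(\mathbb P^1,X)$. In §§2.1 and 2.2 we assume $j\ge1$.

### 2.1. Descent to the line

Write $C$ as $y^2=b(z)$, with $b$ squarefree of degree $2g+2$. Let $Z^\circ\subset Z(j,\varepsilon)$ be the open set of maps satisfying two conditions:

- $f$ meets $D$ transversally, at points of $D^\circ$;
- the $d$ points of $f^{-1}(D)$ lie over distinct points $z_1,\dots,z_d$ of $\mathbb A^1$, with $b(z_k)\ne0$.

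**Lemma 2.1.** *We have $Z(j,\varepsilon)=G\cdot Z^\circ$.*

*Proof.* By Kleiman's transversality theorem, a general translate of $f$ satisfies these conditions, except perhaps the distinctness of the $z_k$.

For $x\in X$, the set $\{s\in G: x\in sD\}$ is a prime divisor of $G$. Its stabilizer under left translation is a proper subgroup containing the maximal parabolic which fixes $x$. So distinct points give distinct divisors. For each $x\in C$ with $f(x)\ne f(\iota x)$, the condition that both points lie on $sD$ therefore has codimension 2 in $G$. Since $j\ge1$, only finitely many $x$ satisfy $f(x)=f(\iota x)$, and a general $sD$ avoids their images. □

An element $v\in V\otimes\mathbb C(z)$ of generic rank $j$ has a *support* $\sigma:\mathbb P^1\to F_j$, given by the translate of $X_j$ through $o$ and $v(z)$. Let $W$ be the variety of pairs $(\sigma,v)$ such that

- $v$ has generic rank $j$, and its support $\sigma$ has class $\varepsilon$;
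- $v$ has exactly $d$ poles $z_k$, all simple, with residues $\rho_k$ of rank one;
- $v$ vanishes to order at least $g+1$ at infinity.

**Lemma 2.2.** *Choose $(\sigma,v)\in W$ with all $b(z_k)\neq0$, square roots $y_k$ of the $b(z_k)$, and a vector $u_0\in V$. The formula*
$$f=u_0+\sum_{k=1}^d\frac{y_k\rho_k}{z-z_k}+y\,v\tag{3}$$
*defines a bijective morphism from the variety of such choices onto $Z^\circ$. The curve $h_f$ lies in $Y_j^\circ$ and projects to $\sigma$.*

*Proof.* For $f\in Z^\circ$, put $v=(f-f\circ\iota)/2y$. This is a function of $z$. It is regular at the branch points and vanishes to order at least $g+1$ at infinity. By Lemma 1.4 it has simple poles at the $z_k$, with residues $\rho_k$ of rank one. The invariant part of $f$ must cancel the pole of $yv$ at one of the two points above each $z_k$, and it has no other pole. This forces (3).

Conversely, the poles of (3) are the points $(z_k,y_k)$, and they are simple with residues $2y_k\rho_k$. By Lemma 1.4, $f$ has degree $d$ and meets $D$ as required.

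In both directions, at least one of $f(x)$ and $f(\iota x)$ lies in $V$ for each $x$, so $h_f$ lies in $Y_j^\circ$. It projects to the support of $f-f\circ\iota$, which is $\sigma$. In particular $h_f$ and $\sigma$ have the same class. □

### 2.2. Inversion

**Lemma 2.3.** *Let $\varepsilon$ be effective. The variety $W$ is nonempty if and only if $t\ge0$. It is then irreducible, it dominates $\mathrm{Hom}_\varepsilon(\mathbb P^1,F_j)$, and*
$$N+\dim W=\delta(Y_j,\varepsilon)+c_jt+(g+3)n_j .$$
*For general $v$, the section $\det v$ has $t$ simple zeros in $\mathbb A^1$. At each of them $v$ is regular and has rank $j-1$.*

*Proof.* Fix $\sigma$. The vector bundle $\sigma^*J\otimes\mathcal O(-(g+1)\infty)$ has structure group $L\cap P_j$, since the centre of $L$ acts on $J_j$ by homotheties. Let $\mathcal X_\sigma\to\mathbb P^1$ be the associated bundle with fibre $X_j$. It carries relative divisors $D_0$ and $D_\infty$. By Fact 1.1(iii), the complement of $D_0$ is the vector bundle
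$$M_\sigma=\sigma^*J^*(g+1).$$
This bundle is globally generated, because $J$ is a subbundle of a trivial bundle.

Since $\det$ takes values in a line bundle of degree $-\lambda_j\cdot\varepsilon-j(g+1)$, every section $s$ of $\mathcal X_\sigma$ satisfies
$$s\cdot D_0-s\cdot D_\infty=t-d .$$
By Lemma 1.4 applied to $X_j$, the fibre of $W$ over $\sigma$ consists of the sections not contained in $D_0$ which meet $D_\infty$ transversally, at $d$ points of its open orbit lying over $\mathbb A^1$. It is thus open in the space $S_\sigma$ of sections with $s\not\subset D_0$ and $s\cdot D_0=t$. In particular $t\ge0$ is necessary.

Assume $t\geq0$. Translations by $M_\sigma$ extend to vertical vector fields on $\mathcal X_\sigma$, and these generate the vertical tangent bundle outside $D_0$. The normal bundle of any $s\in S_\sigma$ is therefore generically globally generated. As the base is $\mathbb P^1$, it is globally generated. So $S_\sigma$ is smooth, and so is the evaluation map $S_\sigma\times\mathbb P^1\to\mathcal X_\sigma$.

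It follows that a general member of any component of $S_\sigma$ meets $D_0$ and $D_\infty$ transversally and avoids any given subset of codimension 2. This shows that the fibre of $W$ is dense in $S_\sigma$, and it proves the assertion about $\det v$.

Now apply Lemma 1.4 in the opposite cell. A dense open subset of $S_\sigma$ consists of the meromorphic sections of $M_\sigma$ with $t$ simple poles, all with residues of rank one. Since $H^1(M_\sigma)=0$, these poles and residues can be chosen freely. Each pole contributes $c_j$ parameters, and the sections with given principal parts form a torsor under $H^0(M_\sigma)$.

Letting $\sigma$ vary, we obtain an affine bundle over a nonempty irreducible variety. Hence $W$ is nonempty and irreducible, it dominates $\mathrm{Hom}_\varepsilon(\mathbb P^1,F_j)$, and
$$\dim W=\delta(F_j,\varepsilon)+c_1(J^*)\cdot\varepsilon+(g+2)n_j+c_jt .$$
Finally, $Y_j^\circ$ is the total space of $V/J$, so $\delta(Y_j,\varepsilon)=\delta(F_j,\varepsilon)+c_1(J^*)\cdot\varepsilon+N-n_j$. □

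### 2.3. Irreducibility and dimension

**Proposition 2.4.** *Theorem 0.1(i) holds, and the dimension (1) equals*
$$\delta(Y_j,\varepsilon)+c_jt+(g+3)n_j.\tag{4}$$
*If $j<r$ and $f\in Z(j,\varepsilon)$ is general, then $h_f$ satisfies the conclusions of Lemma 1.3.*

*Proof.* Using $d=\lambda_j\cdot\varepsilon+j(g+1)+t$, $N=n_j+p_j+q_j$ and (2), we find
$$e=c\lambda_j\cdot\varepsilon+ct+(g+3)n_j+2p_j-(g-1)q_j .$$
The last two identities of (2) then show that (1) equals (4). The case $j=0$ is now clear, so let $j\ge1$.

By Lemmas 2.1–2.3, it remains to show that choosing the $y_k$ creates no new components. The connected group of maps $z\mapsto\alpha z+\beta$ acts on $W$. In particular the condition $b(z_k)\ne0$ holds on a dense open subset.

Let $W'$ be a connected component of the covering of the smooth locus of $W$ obtained by ordering the poles. Along an orbit in $W'$, the functions $b(z_k)$ become the polynomials $b(\alpha z_k+\beta)$ in $(\alpha,\beta)$. These are squarefree and pairwise coprime. The étale covering of degree $2^d$ defined by their square roots is therefore connected. The same then holds over the open subset of $W'$ where no $b(z_k)$ vanishes. This smooth connected covering, multiplied by $V$, dominates $Z^\circ$. So $Z^\circ$ and $Z(j,\varepsilon)=G\cdot Z^\circ$ are irreducible.

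For the last assertion, a general $h\in\mathrm{Hom}_\varepsilon(\mathbb P^1,Y_j)$ lies in $Y_j^\circ$ and projects to a general curve of $F_j$. By Lemma 2.3, so does $h_f$ for general $f$. By §1.3, the pullbacks of $E_j$ and $Y_j'$ depend only on this projection. □

### 2.4. The tangent space

**Proposition 2.5.** *Let $f$ be any point of $Z(j,\varepsilon)$, and write $h_f^*E_j=\bigoplus_i\mathcal O(a_i)$. The tangent space of $\mathrm{Hom}_d(C,X)$ at $f$ has dimension*
$$e+\sum_i\max(g-a_i,0).$$

*Proof.* The dimension is $e+h^1(f^*T_X)$. By Serre duality, $H^1(f^*T_X)^*$ is the space of $\psi\in\mathfrak g\otimes H^0(K_C)$ whose value at each $x$ lies in $\mathfrak n_{f(x)}\otimes K_{C,x}$.

Now $K_C=\pi^*\mathcal O(g-1)$, and all its sections come from $\mathbb P^1$. The condition thus says that at a general point $\pi(x)$, the section $\psi$ takes its value in $\mathfrak n_{f(x)}\cap\mathfrak n_{f(\iota x)}$. By Lemma 1.2, this means that $\psi\in H^0(\mathbb P^1,h_f^*E_j^*(g-1))$. □

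## 3. Deformations

The strata are constructible, irreducible and finite in number, so every component is the closure of one of them. We call such a stratum *maximal*. A general point of a maximal stratum has a neighbourhood in $\mathrm{Hom}_d(C,X)$ whose points all belong to that stratum. In this section $Z(j,\varepsilon)$ is nonempty.

### 3.1. Raising the class

**Proposition 3.1.** *Suppose that $X$ is not a Lagrangian Grassmannian. If $0<j<r$ and $t>0$, then $Z(j,\varepsilon)$ is not maximal.*

*Proof.* Take a general $f$, written as in (3), and a zero $z_0\in\mathbb A^1$ of $\det v$. By Lemma 2.3, after acting by $L$ we may assume that $\sigma(z_0)$ is the base point of $F_j$ and that
$$v(z_0)=x_{-\gamma_1}+\dots+x_{-\gamma_{j-1}}.$$

Let $\beta$ be a simple root with $(\beta,\lambda_j)>0$. The table in the appendix shows that $\beta$ is long and orthogonal to $\lambda_0,\dots,\lambda_{j-1}$. So $\beta$ is a root of $L$, orthogonal to $\gamma_1,\dots,\gamma_{j-1}$. Put $\xi=x_{-\beta}$. Then $\xi\cdot v(z_0)=0$, and $\exp\xi$ moves $\sigma(z_0)$. Moreover $\xi^2=0$ on $V$, because $\beta$ is long. Set
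$$v_s=\exp\Bigl(\frac{s\,\xi}{z-z_0}\Bigr)v=v+s\,\frac{\xi\cdot v}{z-z_0}.$$
This function is regular at $z_0$. It has generic rank $j$ and the same poles as $v$, with residues of rank one. It vanishes to order at least $g+1$ at infinity. Formula (3) therefore gives a deformation $f_s$ of $f$.

The support of $v_s$ is $\sigma_s=\exp\bigl(s\xi/(z-z_0)\bigr)\sigma$. If it had class $\varepsilon$ for general $s$, the rational map $(s,z)\mapsto\sigma_s(z)$ would have no base point on $s=0$. But
$$\lim_{s\to0}\sigma_s(z_0+s)=\exp(\xi)\,\sigma(z_0)\ne\sigma(z_0).$$
Hence $f_s\notin Z(j,\varepsilon)$ for general $s$. □

### 3.2. Raising the distance

**Proposition 3.2.** *If $j<r$ and $m_j(\varepsilon)+at>g$, then $Z(j,\varepsilon)$ is not maximal.*

*Proof.* Let $f\in Z(j,\varepsilon)$ be general and put $m=m_j(\varepsilon)$. Let $(h_f,h')$ be a lift as in Lemma 1.3, with $h'$ of class $\varepsilon'$. Consider the scheme $\mathcal H$ of pairs
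$$(h_1,f_1)\in\mathrm{Hom}_{\varepsilon'}(\mathbb P^1,Y_{j+1})\times\mathrm{Hom}_d(C,X)$$
such that $f_1(x)\in X_{h_1(\pi(x))}$ for all $x$. It contains $(h',f)$.

Over the first factor, $\mathcal H$ parametrizes sections of a smooth fibration over $C$ with fibre $X_{j+1}$. By Fact 1.1(ii), their normal bundles have degree $c_{j+1}(d-\lambda_{j+1}\cdot\varepsilon')$. Deformation theory and Riemann–Roch give
$$\dim_{(h',f)}\mathcal H\ \ge\ \delta(Y_{j+1},\varepsilon')+c_{j+1}(t+m-g-1)+(g+3)n_{j+1}.$$

Suppose that $Z(j,\varepsilon)$ is maximal. For $(h_1,f_1)$ near $(h',f)$, the map $f_1$ is then a general point of $Z(j,\varepsilon)$. By Lemma 1.2, $(h_{f_1},h_1)$ is a lift of $h_{f_1}$ to $Y_j'$. Lemma 1.3 and Proposition 2.4 give
$$\dim_{(h',f)}\mathcal H\ \le\ \delta(Y_{j+1},\varepsilon')+c_jt+(g+3)n_j+(aj+1)m+2aj+1.$$
We have $c_{j+1}=aj+2$, $c_jt=(aj+2-a)t$ and $n_{j+1}-n_j=aj+1$. The lower bound therefore exceeds the upper bound by $m+at-g>0$, a contradiction. □

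### 3.3. The Lagrangian Grassmannian

Let $X=LG(n,2n)$, so that $r=n$ and $a=1$. The variety $Y_j$ parametrizes isotropic subspaces of dimension $n-j$. The curve $h_f$ is given by a subbundle $A\subset\mathcal O_{\mathbb P^1}^{2n}$ of degree $-\varepsilon$, with general fibre $f(x)\cap f(\iota x)$. We have $\lambda_j\cdot\varepsilon=2\varepsilon$ and $h_f^*E_j=\mathrm{Sym}^2A^*$. Here a parity obstruction prevents the zeros of $\det v$ from being removed as in §3.1.

**Proposition 3.3.** *If $0<j<n$ and $m_j(\varepsilon)+t\le g$, then $Z(j,\varepsilon)$ is maximal.*

*Proof.* Put $m=m_j(\varepsilon)$. Suppose that a general $f\in Z(j,\varepsilon)$ is the limit of a family $f_s$ in a stratum $Z(j+k,\varepsilon')$, with invariant $t'$. By semicontinuity $k\ge0$.

The limit of the subbundles $A_s$ is a subsheaf of $A$ of corank $k$ and degree $-\varepsilon'$. Every line bundle summand of $A$ has degree at least $-m/2$, so $-\varepsilon'\le-\varepsilon+km/2$. Hence
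$$0\le t'=t+2\varepsilon-2\varepsilon'-k(g+1)\le t+k(m-g-1)\le t-k(t+1).$$
This forces $k=0$ and $t'\le t$.

The conditions defining $Z^\circ$ are open, so we may write $f_s$ as in (3). The $v_s$ are symmetric matrices of generic rank $j$ which tend to $v$. A principal $j\times j$ minor of $v_s$ is the product of $\det v_s$ and the square of a Plücker coordinate of the image of $v_s$.

At each of the $t$ simple zeros of $\det v$, choose a Plücker coordinate which does not vanish. The corresponding minor of $v$ has a simple zero there, so that of $v_s$ has a simple zero nearby. A simple zero cannot come from the square factor, so it is a zero of $\det v_s$. Thus $t'\ge t$. It follows that $t'=t$ and $\varepsilon'=\varepsilon$. □

## 4. The components

### 4.1. Proof of Theorem 0.1

Part (i) is Proposition 2.4.

Suppose $j=r$. By Proposition 2.5 the scheme is smooth of dimension $e$ along $Z(r,\varepsilon)$. By (1), this stratum is maximal exactly when $(c-c_r)t=0$. By (2) we have $\dim Y_r=2r(c-c_r)$, so this is condition (a).

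Suppose $j<r$ and $t=0$. If $m_j(\varepsilon)>g$, the stratum is not maximal by Proposition 3.2. If $m_j(\varepsilon)\le g$, Proposition 2.5 shows that the tangent space at a general point has dimension $e+gq_j-c_1(E_j)\cdot\varepsilon$. This is the dimension of the stratum. So the stratum is maximal, and the scheme is smooth at its general point.

Suppose finally $j<r$ and $t>0$, so that $j\ge1$. By Proposition 3.1, the stratum can be maximal only if $X=LG(n,2n)$. In that case Propositions 3.2 and 3.3 show that it is maximal exactly when $m_j(\varepsilon)+t\le g$. By (1) and Proposition 2.5, the dimension of the tangent space at its general point then exceeds that of the component by $(c-c_j)t=(n-j)t>0$. The scheme is therefore generically nonreduced along this component. □

### 4.2. Examples

The following statements are read off from Theorem 0.1 and the appendix. In the first, $S$ is the pullback of the tautological subbundle. The generic intersection and sum of $S$ and $\iota^*S$ descend to subbundles of $\mathcal O_{\mathbb P^1}^n$, of ranks $k-j$ and $k+j$ and of degrees $-\varepsilon_1$ and $-\varepsilon_2$.

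**Corollary 4.1.** *Let $X=G(k,n)$ with $k\le l=n-k$. There is one component with $j=k$ if $d\ge k(g+1)$, and none otherwise. The other components correspond to the triples $(j,\varepsilon_1,\varepsilon_2)$ of nonnegative integers such that $j<k$, $\varepsilon_1=\varepsilon_2$ if $j=0$, and*
$$\varepsilon_1+\varepsilon_2+j(g+1)=d,\qquad\Bigl\lceil\frac{\varepsilon_1}{k-j}\Bigr\rceil+\Bigl\lceil\frac{\varepsilon_2}{l-j}\Bigr\rceil\le g.$$
*Such a component has dimension $e+g(k-j)(l-j)-(l-j)\varepsilon_1-(k-j)\varepsilon_2$.*

**Corollary 4.2.** *Let $X$ be the spinor variety of $SO(2n)$, so that $r=\lfloor n/2\rfloor$. There is one component with $j=r$ if $d\ge r(g+1)$, and none otherwise. For $0\le j<r$, put $k=n-2j$ and $u=d-j(g+1)$. The other components correspond to the $j$ such that*
$$u\ge0,\qquad\Bigl\lceil\frac uk\Bigr\rceil+\Bigl\lceil\frac{u-1}k\Bigr\rceil\le g,$$
*where $j=0$ is allowed only for even $d$. Such a component has dimension $e+g\binom k2-(k-1)u$.*

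For $g=1$ these conditions say $u\in\{0,1\}$. The scheme is then irreducible for all $d\ge2$, and its dimension is $2(n-1)d+\binom{n-d}2$ when $d\le n$. This recovers the theorem of [Pe2] and its extension in [PP]. For $g=2$ the conditions become $d-n\le j\le d/3$, so the number of components is unbounded as $n$ and $d$ grow.

In genus 1, the theorem also gives irreducibility for all $d\ge2$ on the two exceptional varieties. The dimension is the expected one exactly when $d\ge4$ for the Cayley plane, and $d\ge5$ for the Freudenthal variety. The arXiv version of [PP] lists the bounds 3 and 8. The first should be 4, since plane cubics give a family of dimension $29+9>36$.

## 5. Appendix

We use Bourbaki's numbering, with $\omega_0=0$, and $\omega_n=0$ in type $A_{n-1}$. In all cases $\lambda_0=2\omega$. The quadrics $Q^3$ and $Q^4$ are counted as $LG(2,4)$ and $G(2,4)$.

| $X$ | $r$ | $a$ | $c$ | $\lambda_j$ for $1\le j\le r$ |
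|---|---|---|---|---|
| $G(k,n)$, $2k\le n$ | $k$ | $2$ | $n$ | $\omega_{k-j}+\omega_{k+j}$ |
| $D_n/P_n$, $n\ge5$ | $\lfloor n/2\rfloor$ | $4$ | $2n-2$ | $\omega_{n-2j}$ |
| $LG(n,2n)$, $n\ge2$ | $n$ | $1$ | $n+1$ | $2\omega_{n-j}$ |
| $Q^N$, $N\ge5$ | $2$ | $N-2$ | $N$ | $\omega_2,\ 0$ |
| Cayley plane ($\omega=\omega_1$) | $2$ | $6$ | $12$ | $\omega_3,\ \omega_6$ |
| Freudenthal variety ($\omega=\omega_7$) | $3$ | $8$ | $18$ | $\omega_6,\ \omega_1,\ 0$ |

In the first three rows, $E_j$ is respectively $\mathrm{Hom}(A,\mathbb C^n/B)$, $\Lambda^2A^*$ and $\mathrm{Sym}^2A^*$, where $A$ and $B$ are the tautological subbundles on $Y_j$. On a general rational curve, $A$ and $\mathbb C^n/B$ are balanced. This gives the values of $m_j$ used in Corollaries 4.1 and 4.2, and
$$m_j(\varepsilon)=2\lceil\varepsilon/(n-j)\rceil\quad\text{for }LG(n,2n).$$

For the last three rows, Lemma 1.3 gives the table below. The third column lists the splitting types of $E_j$ for $\varepsilon=1,2,\dots$, up to the first one with all degrees equal. The types then repeat, twisted by that degree. The bracket $[\,\cdot\,]$ is 1 if the congruence holds modulo 4, and 0 otherwise.

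| $X$ | $j$ | splitting types | $m_j(\varepsilon)$ |
|---|---|---|---|
| $Q^N$ | $0$ | $(2,1^{N-2},0),\ (2^N)$ | $2\lceil\varepsilon/2\rceil$ |
| | $1$ | $(1)$ | $\varepsilon$ |
| Cayley | $0$ | $(2,1^{10},0^5),\ (2^8,1^8),\ (3^5,2^{10},1),\ (3^{16})$ | $\lceil3\varepsilon/4\rceil+[\varepsilon\equiv1]$ |
| | $1$ | balanced, of rank $5$ and degree $3\varepsilon$ | $\lceil3\varepsilon/5\rceil$ |
| Freudenthal | $0$ | $(2,1^{16},0^{10}),\ (2^{10},1^{16},0),\ (2^{27})$ | $2\lceil\varepsilon/3\rceil$ |
| | $1$ | $(1^5,0^5),\ (2,1^8,0),\ (2^5,1^5),\ (2^{10})$ | $\lceil\varepsilon/2\rceil+[\varepsilon\equiv2]$ |
| | $2$ | $(1)$ | $\varepsilon$ |
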